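\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Tha}{{\mbox{\textcyr{Q}}}}
\def\bp{{\mathbb P}}
\def\bz{{\mathbb Z}}
\def\bh{{\mathbb H}}
\def\bq{{\mathbb Q}}
\def\gm{{\mathbb G}_m}
\def\ra{\rightarrow}
\def\sel{{\rm Sel}}
\DeclareMathOperator{\krn}{Ker}
\DeclareMathOperator{\cok}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The defect of the Cassels-Tate dual exact sequence]{The defect of the Cassels-Tate dual exact sequence for 1-motives}
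\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Cassels-Tate dual exact sequence for any 1-motive over a global field and any set of primes, with no finiteness assumption. For a class of sets which includes all sets of density one and some of density zero, the defect of the classical sequence is exactly the Tate module of the Tate-Shafarevich group. Over a function field, exactness at a single prime is equivalent to the finiteness of that group. We also show that the sequence stated by Gonz\'alez-Avil\'es and Tan is exact if and only if the 1-motive has no toric part, and we supply the missing term.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global field $K$ and a Deligne 1-motive $M=(Y\ra G)$ over $K$, with dual $M^*=(Y^*\ra G^*)$. Thus $Y$ is a lattice and $G$ is an extension of an abelian variety $A$ by a torus $R$. For a set $S$ of primes of $K$, write $\Sha^1_{S,\omega}(M)$ for the group of classes in $\bh^1(K,M)$ which are locally trivial outside some finite subset of $S$. For $S=\emptyset$ this is $\Sha^1(M)$. When $S$ is the set of all primes, we omit it from the notation. Put
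$$
\Tha^1_S(M)=\cok\Big[\Sha^1_{S,\omega}(M)\ra\bigoplus_{v\in S}\bh^1(K_v,M)\Big].
$$
Local duality gives an exact sequence
$$
0\ra\Tha^1_S(M^*)^D\ra\prod_{v\in S}\bh^0(K_v,M)^\wedge\ra\Sha^1_{S,\omega}(M^*)^D\ra\Sha^1(M^*)^D\ra0,
$$
where $D$ is the Pontryagin dual and $\wedge$ is the completion for the open subgroups of finite index. The problem is to express the first term through the global arithmetic of $M$.

For abelian varieties and the set of all primes, the answer goes back to Cassels \cite{Ca} and Tate, and was obtained in general by Gonz\'alez-Avil\'es and Tan \cite{GT1}. For 1-motives over number fields with $\Sha^1(A)$ finite, Harari and Szamuely \cite[Theorem 1.2]{HS2} proved that
\begin{equation}\label{HS}
0\ra\overline{\bh^0(K,M)}\ra\prod_{v\in S}\bh^0(K_v,M)\ra\Sha^1_{S,\omega}(M^*)^D\ra\Sha^1(M^*)^D\ra0
\end{equation}
is exact when $S$ is the set of all primes. The bar denotes the closure of the diagonal image. The function field analogue, also conditional on finiteness, is \cite[Theorem 4.6]{GT2}. The main theorem of Gonz\'alez-Avil\'es and Tan \cite[Theorem 1.1]{GT2} asserts, unconditionally, an exact sequence
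\begin{equation}\label{GT}
\begin{split}
0\ra\Sha^2(M^*)^D\ra T\sel(M)^\wedge&\ra\prod_{\text{all }v}\bh^0(K_v,M)^\wedge\\
&\ra\Sha^1_\omega(M^*)^D\ra\Sha^1(M^*)^D\ra0,
\end{split}
\end{equation}
where $T\sel(M)$ is the pro-Selmer group.

This assertion needs correction. For $K=\bq$ and $M=\gm$ we have $\Sha^2(M^*)\subset H^3(\bq,\bz)=0$, so \eqref{GT} says that $(\bq^\times)^\wedge$ injects into the local product. Choose prime numbers $q_i\equiv1\pmod{i!}$. They tend to $1$ in that product. But Liouville's character of $\bq^\times$ equals $-1$ at each $q_i$, so any accumulation point of $(q_i)$ in $(\bq^\times)^\wedge$ is a nontrivial element of the kernel.

Our main result solves the problem for all 1-motives and allows much smaller sets of primes. Set
$$
W_S(M)=\Big(\prod_{v\in S}\bh^0(K_v,M)\Big)\Big/\,\overline{\bh^0(K,M)}.
$$
Call $S$ \emph{thick} if the union of the decomposition groups above the non-archimedean primes of $S$ has closure containing an open subgroup of $\Gal(K^s/K)$. By Chebotarev's theorem, sets of density one are thick, and so is the set of primes which split completely in a given finite separable extension. There are thick sets of density zero: choose one prime for each element of each finite Galois group, with rapidly growing norms.

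\begin{theorem}\label{main}
For every 1-motive $M$ over a global field $K$ and every set $S$ of primes, there is a canonical exact sequence of profinite groups
$$
T\Sha^1(M)\overset{\delta_S}{\longrightarrow}W_S(M)\ra\Sha^1_{S,\omega}(M^*)^D\ra\Sha^1(M^*)^D\ra0.
$$
\begin{enumerate}
\item[(a)] If $S$ is thick, then $\delta_S$ is injective.
\item[(b)] If $K$ has characteristic $p>0$ and $S\neq\emptyset$, then the $\bz_p$-rank of $\delta_S(T_p\Sha^1(M))$ is at least half that of $T_p\Sha^1(M)$. In this case \eqref{HS} is exact if and only if $\Sha^1(M)$ is finite.
\end{enumerate}
\end{theorem}

By (a), for thick $S$ the group $\Tha^1_S(M^*)^D$ is an extension of $T\Sha^1(M)$ by the closure of the global points (Corollary \ref{cor}). Part (b) applies even when $S$ is a single prime. Our second result determines the true left-hand term of \eqref{GT}. Let $\bp^1(M^*)$ be the usual restricted product of the groups $\bh^1(K_v,M^*)$, and put
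$$
Q_S(M)=\cok\Big[\bh^1(K,M^*)\oplus\bigoplus_{v\in S}\bh^1(K_v,M^*)\ra\bp^1(M^*)_{\rm tors}\Big].
$$

\begin{theorem}\label{kernel}
For every $M$ and $S$ there are canonical exact sequences of profinite groups
\begin{gather*}
\begin{split}
0\ra C_S(M)\ra T\sel(M)^\wedge&\ra\prod_{v\in S}\bh^0(K_v,M)^\wedge\\
&\ra\Sha^1_{S,\omega}(M^*)^D\ra\Sha^1(M^*)^D\ra0,
\end{split}\\
0\ra\Sha^2(M^*)^D\ra C_S(M)\ra Q_S(M)^D\ra0.
\end{gather*}
For the set of all primes, $Q(M)$ is zero if $R=0$ and uncountable otherwise. Hence \eqref{GT} is exact if and only if $R=0$.
\end{theorem}

No other functorial completion of $T\sel(M)$ makes \eqref{GT} exact (Theorem \ref{nogo}).

For abelian varieties, Theorem \ref{main}(a) follows from \cite{GT1} when $S$ is the set of all primes, and from Stoll \cite[\S3]{St} when $K$ is a number field and $S$ has density one. The Galois-theoretic part of our proof follows Serre's method \cite{Se}, which Jossen \cite{Jo} adapted to 1-motives over number fields. Poonen and Voloch \cite{PV} showed that in characteristic $p$ one prime detects the pro-$p$ Selmer group of $A$, provided that the $p$-primary torsion of $A(K^s)$ is finite. We use their separability argument. To do without their hypothesis, we combine a theorem of D'Addezio \cite{DA} with a counting argument based on flat duality.

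\section{Preliminaries}

Let $p\geq0$ be the characteristic of $K$ and $\Gamma=\Gal(K^s/K)$. Let $X$ be the spectrum of the ring of integers of $K$, or the smooth complete curve with function field $K$. Cohomology is flat cohomology, with Tate's modified groups at archimedean primes. For an abelian group $B$, let $B_n$ be its $n$-torsion, $B_\wedge=\varprojlim B/n$ and $TB=\varprojlim B_n=\prod_\ell T_\ell B$. Put $V_\ell B=T_\ell B\otimes\bq$.

Fix a finite Galois extension $L/K$, of degree $d$, which splits $Y$ and $R$. It also splits the character group $Y^*$ of $R$. Fix a nonempty open $U\subsetneq X$ over which $M$ and $M^*$ extend to 1-motives, denoted by the same letters. For non-archimedean $v$, the image of $G(K_v)$ in $\bh^0(K_v,M)$ has finite index. It is given the quotient topology and declared open, as in \cite[\S2]{HS1}.

Let $M_n$ be the finite group scheme $T_{\bz/n}(M)$, whose Cartier dual is $M_n^*$. For $F=K$ or $K_v$ there is a Kummer sequence
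$$
0\ra\bh^0(F,M)/n\ra H^1(F,M_n)\ra\bh^1(F,M)_n\ra0.
$$
The discrete group $\sel(M)_n$ is the preimage of $\Sha^1(M)_n$ in $H^1(K,M_n)$. The group $T\sel(M)=\varprojlim\sel(M)_n$ carries the inverse limit topology, and localization maps it continuously to each $\bh^0(K_v,M)^\wedge$. We use the following known results.

\smallskip
(A) The profinite group $\bh^0(K_v,M)^\wedge$ is dual to the discrete torsion group $\bh^1(K_v,M^*)$ \cite[Theorem 2.3 and Proposition 2.9]{HS1}. Through the Kummer sequences, the pairing is compatible with the cup product for $M_n$ and $M_n^*$.

\smallskip
(B) The restricted products $P^1(M_n)$ and $P^1(M_n^*)$ of the local groups $H^1$ are locally compact and dual to each other. The images of $H^1(K,M_n)$ and $H^1(K,M_n^*)$ in them are discrete and are exact annihilators of each other. The groups $\Sha^1(M_n)$ and $\Sha^2(M_n^*)$ are finite and dual. See \cite[I.4.10]{Mi}, \cite[\S4]{GA} and \cite[\S\S4--5]{Ce}. In the limit, $\Sha^1(TM):=\varprojlim\Sha^1(M_n)$ is dual to $\Sha^2(M^*)$ \cite[Proposition 3.3]{GT2}.

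\smallskip
(C) Each $\Sha^1(M)_n$ is finite (\cite[Lemma 3.2]{HS1}, \cite[\S6]{GA}). So each $T_\ell\Sha^1(M)$ is free of finite rank over $\bz_\ell$. The Kummer sequences give an exact sequence
\begin{equation}\label{sel}
0\ra\bh^0(K,M)_\wedge\ra T\sel(M)\ra T\Sha^1(M)\ra0.
\end{equation}

\begin{lemma}\label{nr}
The groups $\bh^1(K,M^*)$ and $\bh^1(K_v,M^*)$ are countable. For $v\in U$ with residue field $k(v)$, we have $\bh^1(\mathcal O_v,M^*)=H^1(k(v),Y^*\otimes\bq/\bz)$, and the composite
$$
\bh^1(\mathcal O_v,M^*)\ra\bh^1(K_v,M^*)\ra H^2(K_v,Y^*)=H^1(K_v,Y^*\otimes\bq/\bz)
$$
is injective.
\end{lemma}

\begin{proof}
The global group is countable because $K^s$ is. For non-archimedean $v$, the group $G(K_v)$ is an extension of a finitely generated discrete group by a second countable profinite group. So $\bh^0(K_v,M)$ has countably many open subgroups of finite index, and (A) applies. The archimedean groups are finite.

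For $v\in U$ and $i=1,2$ we have $H^i(\mathcal O_v,G^*)=H^i(k(v),G^*)=0$, by Lang's theorem and because $k(v)$ has cohomological dimension one. Hence $\bh^1(\mathcal O_v,M^*)=H^2(\mathcal O_v,Y^*)=H^1(k(v),Y^*\otimes\bq/\bz)$. The composite is inflation in degree one, which is injective.
\end{proof}

\begin{lemma}\label{prof}
The group $W_S(M)$ is profinite. It is also the quotient of $\prod_{v\in S}\bh^0(K_v,M)^\wedge$ by the closure of the image of $\bh^0(K,M)$.
\end{lemma}

\begin{proof}
Let $R'={\rm Res}_{L/K}R_L$ and let $\nu\colon R'\ra R$ be the norm, a smooth surjection. Put $H_v=\bh^0(K_v,M)$. Let $N_v$ and $\widehat N_v$ be the closures of the images of $R'(K_v)$ in $H_v$ and $H_v^\wedge$.

For non-archimedean $v$, the subgroup $\nu R'(K_v)$ of $R(K_v)$ is open and contains $dR(K_v)$. It has finite index, since $R(K_v)$ is compactly generated. Moreover $G(K_v)/R(K_v)$ is an open subgroup of the profinite group $A(K_v)$. Thus $G(K_v)/\nu R'(K_v)$ is profinite. It follows that $H_v/N_v$ is profinite, which is also true for archimedean $v$. Therefore $H_v^\wedge/\widehat N_v=(H_v/N_v)^\wedge=H_v/N_v$.

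The variety $R'$ is open in an affine space, so it satisfies weak approximation. Hence the closures of the image of $\bh^0(K,M)$ in $\prod H_v$ and in $\prod H_v^\wedge$ contain $\prod N_v$ and $\prod\widehat N_v$ respectively. Both quotients in the statement are thus the quotient of $\prod_{v\in S}H_v/N_v$ by the same closed subgroup.
\end{proof}

\begin{lemma}\label{rho}
Let $M'=(Y\ra A)$. The morphisms $M\ra M'\leftarrow A$ induce isomorphisms $\Sha^1(M_L)\simeq\Sha^1(M'_L)\simeq\Sha^1(A_L)$. The resulting map
$$
\rho\colon\Sha^1(M)\ra\Sha^1(A_L)^{\Gal(L/K)}
$$
has finite kernel and cokernel. Consequently $V_\ell\Sha^1(M)\simeq V_\ell\Sha^1(A)$ for all $\ell$, and $\Sha^1(M)$ is finite if and only if $\Sha^1(A)$ is.
\end{lemma}

\begin{proof}
If $F$ is $L$ or a completion of $L$, then $H^1(F,R)=H^1(F,Y)=0$. So there are exact sequences
\begin{gather*}
0\ra\bh^1(F,M)\ra\bh^1(F,M')\ra H^2(F,R),\\
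0\ra H^1(F,A)\ra\bh^1(F,M')\ra H^2(F,Y).
\end{gather*}
Now $\Sha^2(R_L)=0$ by the Brauer-Hasse-Noether theorem, and $\Sha^2(Y_L)=0$ by Chebotarev's theorem. This gives the isomorphisms. By restriction and corestriction, $d$ kills the kernel and cokernel of $\rho$, so they are finite by (C). The last assertions follow by applying this to both $M$ and $A$.
\end{proof}

\section{The Poitou-Tate exact sequence for the pro-Selmer group}

The sequence of Proposition \ref{PT} below is the dual of one in \cite[\S3]{GT2}. We prove it directly, because the argument there uses the local compactness of $\bh^0(K,M)_\wedge$, which fails for $M=\gm$.

Fix $n$. Let $I\subset P^1(M_n)$ be the image of $H^1(K,M_n)$. Let $J_v\subset H^1(K_v,M_n)$ be the image of $\bh^0(K_v,M)/n$, and put $J=P^1(M_n)\cap\prod_vJ_v$. Define $I^*$, $J_v^*$ and $J^*$ in the same way for $M^*$.

By (A), applied to $M$ and $M^*$, the groups $J_v$ and $J_v^*$ are exact annihilators of each other. Hence so are $J$ and $J^*$, and all these groups are closed. By Lemma \ref{nr}, $J_v^*$ has countable index, so it is open by Baire's theorem. The same lemma and the Kummer sequences over $K_v$ and $\mathcal O_v$ give
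$$
P^1(M_n^*)/J^*=\bp^1(M^*)_n.
$$

\begin{lemma}\label{closed}
The subgroup $I^*+J^*$ of $P^1(M_n^*)$ is closed.
\end{lemma}

\begin{proof}
The subgroup $O=J^*+\prod_{v\in U}H^1(\mathcal O_v,M_n^*)$ is open. Since $J^*$ is closed, it suffices to show that $((I^*+J^*)\cap O)/J^*$ is finite.

An element of this quotient is the family $(\xi_v)$ of localizations of a class $\xi\in\bh^1(K,M^*)_n$ such that $\xi_v\in\bh^1(\mathcal O_v,M^*)$ for $v\in U$ and $\xi_v=0$ for $v\notin U$. By Lemma \ref{nr}, the family is determined by the image $\chi$ of $\xi$ in $H^1(K,Y^*\otimes\bq/\bz)_n$. The restriction of $\chi$ to $L$ is an everywhere unramified homomorphism from $\Gal(K^s/L)$ to the finite group $(Y^*\otimes\bq/\bz)_n$. By class field theory there are finitely many of these. The kernel of restriction is the finite group $H^2(\Gal(L/K),Y^*)$. So there are finitely many $\chi$.
\end{proof}

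\begin{proposition}\label{PT}
There is a canonical exact sequence
$$
\bh^1(K,M^*)\ra\bp^1(M^*)_{\rm tors}\ra(T\sel(M)^\wedge)^D\ra\Sha^2(M^*)\ra0,
$$
whose second map is the sum of the local pairings.
\end{proposition}

\begin{proof}
The group $\sel(M)_n/\Sha^1(M_n)$ is the discrete subgroup $I\cap J$ of $P^1(M_n)$. By (B), its annihilator is the closure of $I^*+J^*$. By Lemma \ref{closed}, its dual is therefore $P^1(M_n^*)/(I^*+J^*)$. We obtain exact sequences
$$
\bh^1(K,M^*)_n\ra\bp^1(M^*)_n\ra\sel(M)_n^D\ra\Sha^1(M_n)^D\ra0.
$$
Take the direct limit over $n$. By (B), the last term becomes $\Sha^2(M^*)$. It remains to see that $\varinjlim\sel(M)_n^D\ra(T\sel(M)^\wedge)^D$ is bijective.

A character of $T\sel(M)$ with open kernel factors through the image of $T\sel(M)$ in some $\sel(M)_n$, and extends to $\sel(M)_n$. This proves surjectivity. The images of $T\sel(M)$ and $\sel(M)_{nm}$ in $\sel(M)_n$ both contain $\bh^0(K,M)/n$. By \eqref{sel} and the finiteness of the groups $\Sha^1(M)_{nm}$, they coincide for a suitable $m$. This proves injectivity.
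\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
By Proposition \ref{PT}, the kernel of
$$
\bigoplus_{v\in S}\bh^1(K_v,M^*)\ra(T\sel(M)^\wedge)^D
$$
is the image of $\Sha^1_{S,\omega}(M^*)$. Its cokernel contains $Q_S(M)$, with quotient $\Sha^2(M^*)$. Dualizing by (A) gives the two exact sequences.

Let $S$ be the set of all primes. If $R=0$, then $Y^*=0$, and Lemma \ref{nr} gives $\bp^1(M^*)=\bigoplus_v\bh^1(K_v,M^*)$. Thus $Q(M)=0$. If $R\neq0$, then $\bh^1(\mathcal O_v,M^*)\simeq(\bq/\bz)^{\dim R}$ for the infinitely many $v\in U$ which split completely in $L$. So $\bp^1(M^*)_2$ is uncountable. The source of the map defining $Q(M)$ is countable, so $Q(M)$ is uncountable.
\end{proof}

\begin{remark}
The step of \cite{GT2} responsible for the missing term is the injectivity of $\bp^0(M)^\wedge\ra\prod_v\bh^0(K_v,M)^\wedge$, claimed in the proof of Proposition 4.3 there. A representative of an element modulo one open subgroup of $\bp^0(M)$ need not have the same local components modulo $n$ as the element itself.
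\end{remark}

\begin{corollary}\label{delta}
Localization on $T\sel(M)$ induces a continuous homomorphism $\delta_S\colon T\Sha^1(M)\ra W_S(M)$, and the sequence of Theorem \ref{main} is exact.
\end{corollary}

\begin{proof}
Use the second description of $W_S(M)$ in Lemma \ref{prof}. The continuous map $T\sel(M)\ra W_S(M)$ kills $\bh^0(K,M)$, and hence $\bh^0(K,M)_\wedge$ by density. By \eqref{sel} it induces $\delta_S$. This map is continuous because $nT\Sha^1(M)$ is open for every $n$. Its image is therefore closed, and so equals the image of $T\sel(M)^\wedge$. Now apply Theorem \ref{kernel}.
\end{proof}

\section{Locally rational Selmer classes on abelian varieties}

Call $S$ \emph{dense} if it consists of non-archimedean primes and the union of the decomposition groups above $S$ is dense in $\Gamma$.

\begin{lemma}\label{galois}
Let $\Lambda$ be a free $\bz_\ell$-module of finite rank with a continuous action of $\Gamma$. Suppose that $V=\Lambda\otimes\bq$ is semisimple and that no open subgroup of $\Gamma$ fixes a nonzero vector. Let $S$ be dense, and let $c,c_1,\dots,c_r\in H^1(K,\Lambda)$ satisfy $c_v\in\sum_i\bz_\ell(c_i)_v$ for each $v\in S$. Then $c=\sum_if_ic_i$ in $H^1(K,V)=H^1(K,\Lambda)\otimes\bq$ for some $f_i\in\End_\Gamma V$.
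\end{lemma}

\begin{proof}
Represent the classes by continuous cocycles. The set of triples $(\sigma,(a_i),t)\in\Gamma\times\bz_\ell^r\times\Lambda$ such that
$$
c(\sigma)=\sum_ia_ic_i(\sigma)+(\sigma-1)t
$$
is compact. Its projection to $\Gamma$ contains every decomposition group above $S$, so it is all of $\Gamma$.

Let $N$ be the kernel of the action on $\Lambda$. On $N$ the cocycles are continuous $\Gamma$-equivariant homomorphisms, and the displayed relation shows that $c$ vanishes on the kernel of $(c_i)\colon N\ra\Lambda^r$. Thus $c|_N$ factors through an equivariant $\bz_\ell$-linear map on the image of $(c_i)$. By semisimplicity this map extends to an equivariant linear map $(f_i)\colon V^r\ra V$.

Then $c-\sum f_ic_i$ is a cocycle of the compact $\ell$-adic Lie group $\Gamma/N$. Its Lie algebra $\mathfrak g$ acts faithfully and semisimply on $V$, so it is reductive, and $V^{\mathfrak g}=0$. Hence $H^1(\mathfrak g,V)=0$ \cite[Theorem 10]{HoS}. Since $H^1(\Gamma/N,V)$ injects into $H^1(\mathfrak g,V)$ \cite[V.2.4.10]{La}, the lemma follows.
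\end{proof}

Every abelian variety $A$ over $K$ is isogenous to one whose ring of $K$-endomorphisms is a maximal order. Indeed, take the image of $(m\phi_i)\colon A\ra A^k$, where $\phi_1,\dots,\phi_k$ is a basis of a maximal order of $\End(A)\otimes\bq$ and $m$ is a common denominator. We write $H^1(F,T_\ell A)=\varprojlim H^1(F,A_{\ell^n})$.

The next lemma rests on two theorems about $B=A[p^\infty]$ in characteristic $p$. By de Jong \cite[Theorem 2.6]{dJ}, $\End(B)=\End(A)\otimes\bz_p$. By D'Addezio \cite[Theorem 1.1.2]{DA}, applied over an open subset of $X$ where $A$ has good reduction and constant slopes, the rational Tate module of the maximal \'etale quotient $B^{\rm et}$ is a semisimple representation of $\Gamma$. For the use of this semisimplicity in studying separable torsion, compare \cite[Theorem 1.1.3]{DA}.

\begin{lemma}\label{idem}
Suppose that $p>0$ and that $\End(A)$ is a maximal order. There is a central idempotent $e\in\End(A)\otimes\bz_p$ with the following properties.
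\begin{enumerate}
\item[(i)] The group $eB$ is \'etale, its rational Tate module $V$ is semisimple, and every element of $\End_\Gamma V$ comes from $\End(A)\otimes\bq_p$.
\item[(ii)] For each finite separable $F/K$ and each prime $w$ of $F$, the kernel of $(1-e)H^1(F,T_pA)\ra H^1(F_w,T_pA)$ is torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B^s\subset B$ be the \'etale $p$-divisible subgroup whose points form the maximal divisible subgroup of $B(K^s)$. It injects into $B^{\rm et}$. By semisimplicity there is, up to isogeny, a retraction $B^{\rm et}\ra B^s$. The composite $B\ra B^{\rm et}\ra B^s\ra B$ is an idempotent $e$ of the semisimple algebra $E=\End(B)\otimes\bq=\End(A)\otimes\bq_p$.

Every endomorphism preserves $B^s$, so $Ee\subset eE$. Thus $eE$ is a two-sided ideal, equal to $zE$ for a central idempotent $z$, and $e=ez=z$. A maximal order contains all central idempotents. So $e\in\End(A)\otimes\bz_p$ and $eB=B^s$. This gives (i), since $\End_\Gamma V=eEe$.

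The group $((1-e)B)(K^s)$ has finite $p$-torsion and no nonzero divisible subgroup. It is therefore finite, killed by $p^c$ say. Let $N=(1-e)A_{p^n}$. An $N$-torsor over $F$ with an $F_w$-point has a $K^s$-point, because $F_w/F$ is separable. Its class then lies in $H^1(\Gal(K^s/F),N(K^s))$, which is killed by $p^c$. Passing to the limit gives (ii).
\end{proof}

\begin{proposition}\label{locrat}
Let $S$ be dense and let $\ell$ be any prime number. Suppose that $\eta\in T_\ell\sel(A)$ and that, for each $v\in S$, the class $\eta_v$ comes from an element of $A(K)\otimes\bz_\ell$, which may depend on $v$. Then $\eta\in A(K)\otimes\bz_\ell$.
\end{proposition}

\begin{proof}
Since $T_\ell\Sha^1(A)$ is torsion free, it suffices to prove that the image of $\eta$ in $T_\ell\sel(A)\otimes\bq$ lies in $A(K)\otimes\bq_\ell$. We may thus replace $A$ by an isogenous variety and assume that $\End(A)$ is a maximal order. Let $c_1,\dots,c_r$ be the Kummer classes of generators of $A(K)$. By the Mordell-Weil theorem, no open subgroup of $\Gamma$ fixes a nonzero vector of $V_\ell(A(K^s))$.

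If $\ell\neq p$, then $V_\ell A$ is semisimple and $\End_\Gamma V_\ell A=\End(A)\otimes\bq_\ell$, by Faltings \cite{Fa} and by Zarhin and Mori \cite[Ch.~XII]{MB}. Lemma \ref{galois} gives the result, since $A(K)\otimes\bq_\ell$ is stable under endomorphisms.

If $\ell=p$, the same argument applies to $e\eta$ and the $ec_i$ by Lemma \ref{idem}(i). So $e\eta\in A(K)\otimes\bq_p$. Choose $v\in S$ and $a\in A(K)\otimes\bz_p$ with $\eta_v=a_v$. Then $(1-e)(\eta-a)$ is torsion by Lemma \ref{idem}(ii), which completes the proof.
\end{proof}

A single prime detects only the part of the Selmer group cut out by $1-e$. We now show that this part accounts for at least half of $V_p\Sha^1(A)$.

\begin{proposition}\label{half}
In the situation of Lemma \ref{idem},
$$
\dim eV_p\Sha^1(A)\leq\dim(1-e)V_p\Sha^1(A).
$$
\end{proposition}

\begin{proof}
Let $e^*\in\End(A^*)\otimes\bz_p$ be the transpose of $e$, and let $\mathcal A,\mathcal A^*$ be the N\'eron models over $X$.

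\emph{Step 1: the local groups are finite.} The ring $\End(A)$ acts on the vector bundle $\Lie\mathcal A$ through $\End(A)/p$. As $eA_p$ is \'etale, $e$ kills the generic fibre of this bundle, and hence the bundle. Let $F^i$ be the kernel of $\mathcal A(\mathcal O_v)\ra\mathcal A(\mathcal O_v/\mathfrak m_v^i)$. Then $F^1$ is a pro-$p$ group of finite index in $A(K_v)$, and
$$
F^i/F^{i+1}=\Lie\mathcal A\otimes\mathfrak m_v^i/\mathfrak m_v^{i+1}\qquad(i\geq1).
$$
So $eF^i\subset F^{i+1}$, and $eF^1=0$ because $e$ is idempotent. Hence the image of $e$ on the pro-$p$ part of $A(K_v)$ has finite order, say $b_v$. By (A), the image of $e^*$ on the $p$-primary part of $H^1(K_v,A^*)$ also has order $b_v$. Put $b=\prod_{v\notin U}b_v$.

\emph{Step 2: comparison of Selmer groups.} The finite flat $U$-group scheme $N_n=e\mathcal A_{p^n}$ is \'etale, since $e\Lie\mathcal A=0$. Its Cartier dual is $N_n^*=e^*\mathcal A^*_{p^n}$. We have $\mathcal A(U)=A(K)$, and $H^1(U,\mathcal A)$ is the group of classes in $H^1(K,A)$ which are trivial at all $v\in U$ \cite[proof of II.5.5]{Mi}. Therefore
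$$
\sel(A)_{p^n}=\krn\Big[H^1(U,\mathcal A_{p^n})\ra\bigoplus_{v\notin U}H^1(K_v,A)\Big],
$$
and likewise for $A^*$.

By \cite[Proposition 2.1 and Theorem 1.1]{DH}, the groups $H^i_c(U,N_n)$ are the usual \'etale cohomology groups with compact support, the sequence
$$
H^1_c(U,N_n)\ra H^1(U,N_n)\ra\bigoplus_{v\notin U}H^1(K_v,N_n)
$$
is exact, and $H^2_c(U,N_n)$ is dual to $H^1(U,N_n^*)$. With Step 1 we get
$$
\#e\,\sel(A)_{p^n}\leq b\,\#H^1_c(U,N_n),\qquad\#H^2_c(U,N_n)\leq b\,\#e^*\sel(A^*)_{p^n}.
$$
Let $\overline U$ be the base change of $U$ to an algebraic closure of the constant field. The group $H=H^1_c(\overline U,N_n)$ is finite, and $H^0_c(\overline U,N_n)=0$ because $U\neq X$. By the Hochschild-Serre spectral sequence, $H^1_c(U,N_n)$ is the group of Frobenius invariants of $H$, and the coinvariants inject into $H^2_c(U,N_n)$. Invariants and coinvariants have the same order. Thus
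$$
\#e\,\sel(A)_{p^n}\leq b^2\,\#e^*\sel(A^*)_{p^n}\quad\text{for all }n.
$$
By the Mordell-Weil theorem and (C), the left-hand side equals $p^{nr}$ up to bounded factors, where $r$ is the rank of $eT_p\sel(A)$. The same holds for $A^*$ and $e^*$. Hence
\begin{equation}\label{ranks}
{\rm rank}\,eT_p\sel(A)\leq{\rm rank}\,e^*T_p\sel(A^*).
\end{equation}

\emph{Step 3: removing the rational points.} An endomorphism $\phi$ of $A$ and its transpose $\phi^*$ are adjoint for the nondegenerate N\'eron-Tate pairing. So their traces on $A(K)\otimes\bq$ and $A^*(K)\otimes\bq$ agree. By linearity, $e(A(K)\otimes\bq_p)$ and $e^*(A^*(K)\otimes\bq_p)$ have the same dimension. Subtracting this from \eqref{ranks} gives
$$
\dim eV_p\Sha^1(A)\leq\dim e^*V_p\Sha^1(A^*)=\dim e'V_p\Sha^1(A),
$$
where $e'=\lambda^{-1}e^*\lambda$ for a polarization $\lambda\colon A\ra A^*$.

Up to isogeny, $e'B$ is the Cartier dual of $eB$, so it is connected. As $e$ is central, $ee'$ is an idempotent which cuts out a summand of $B$ that is both \'etale and connected. Hence $ee'=0$, and $e'V_p\Sha^1(A)\subset(1-e)V_p\Sha^1(A)$.
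\end{proof}

\section{The defect of the Cassels-Tate dual exact sequence}

We return to an arbitrary 1-motive. Let $S_L$ be the set of non-archimedean primes of $L$ above $S$.

\begin{lemma}\label{red}
Let $\tau\in\krn\delta_S$, and let $\eta\in T\sel(A_L)$ be a lift of $\rho(\tau)$. Then, for every $w\in S_L$, the point $\eta_w\in A(L_w)$ lies in the image of $A(L)\otimes\widehat\bz$.
\end{lemma}

\begin{proof}
As $Y_L$ is constant, $\bh^0(L,M')$ is a quotient of $A(L)$. Likewise $\bh^0(L_w,M')^\wedge=A(L_w)/\overline Y_w$, where $\overline Y_w$ is the closure of the image of $Y$. The construction of $\delta_S$ commutes with extension of the base field and with $M\ra M'$. So the image of $\eta$ in $T\sel(M'_L)$, which lifts the image of $\tau$, maps to zero in $W_{S_L}(M'_L)$. In particular $\eta_w$ lies in the closure of $A(L)+\overline Y_w$. Since $Y$ maps into $A(L)$, this is the closure of $A(L)$, that is, the image of the compact group $A(L)\otimes\widehat\bz$.
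\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The exact sequence is Corollary \ref{delta}.

(a) Enlarge $L$ so that $\Gal(K^s/L)$ lies in the open subgroup given by thickness. Then $S_L$ is dense for $L$. Let $\tau\in\krn\delta_S$. Lemma \ref{red} and Proposition \ref{locrat}, applied over $L$ for every $\ell$, give $\eta\in A(L)\otimes\widehat\bz$. So $\rho(\tau)=0$. Since $\rho$ has finite kernel, it is injective on Tate modules, and $\tau=0$.

(b) Choose a $K$-isogeny $A\ra A_1$ such that $\End(A_1)$ is a maximal order, and let $e$ be the idempotent of Lemma \ref{idem} for $A_1$. By Lemma \ref{rho} we may identify
$$
V_p\Sha^1(M)=V_p\Sha^1(A_1)\subset V_p\Sha^1(A_{1,L}).
$$
Let $\tau\in T_p\Sha^1(M)\cap\krn\delta_S$ and choose $w\in S_L$. By Lemma \ref{red}, the image of $\tau$ has a lift to $T_p\sel(A_{1,L})$ which vanishes at $w$. By Lemma \ref{idem}(ii), $(1-e)\tau=0$. So the kernel of $\delta_S$ on $T_p\Sha^1(M)$ has rank at most $\dim eV_p\Sha^1(A_1)$. By Proposition \ref{half}, this is at most half the total rank.

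The sequence \eqref{HS} is exact if and only if $\delta_S=0$. This holds if $\Sha^1(M)$ is finite. Conversely, if $\delta_S=0$, the rank bound gives $T_p\Sha^1(M)=0$. Then the $p$-primary part of $\Sha^1(A)$ is finite. Kato and Trihan \cite{KT} proved that over a global function field $\Sha^1(A)$ is finite as soon as one primary part is finite, the $p$-primary part being allowed. By Lemma \ref{rho}, $\Sha^1(M)$ is finite.
\end{proof}

\begin{corollary}\label{cor}
If $S$ is thick, there is a canonical exact sequence
$$
0\ra\overline{\bh^0(K,M)}\ra\Tha^1_S(M^*)^D\ra T\Sha^1(M)\ra0,
$$
where the closure is taken in $\prod_{v\in S}\bh^0(K_v,M)^\wedge$. Moreover, \eqref{HS} is exact if and only if every primary part of $\Sha^1(A)$ is finite.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main}(a) with Lemmas \ref{prof} and \ref{rho}.
\end{proof}

\begin{remark}
We do not prove that $\Sha^1(A)$ is finite, and the obvious strengthenings of Theorem \ref{main} would require results of that kind. Let $A$ be an elliptic curve over $\bq$ without complex multiplication. Let $S$ be the set of primes $v\neq\ell$ of good reduction at which the number of points of the reduction is prime to $\ell$. By Serre's open image theorem, $S$ has density $1-O(1/\ell)$. Yet the pro-$\ell$ part of $W_S(A)$ is zero. So (a) for all sets of density greater than $1-\varepsilon$ would imply $T_\ell\Sha^1(A)=0$ for all large $\ell$.
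\end{remark}

Finally, we show that \eqref{GT} cannot be saved by changing the completion. The use of matrices of trace zero in the proof comes from Jossen and Perucca \cite{JP}; see also \cite[\S7]{Jo}.

\begin{theorem}\label{nogo}
Let $K$ be any global field. There is no functor $E$ from 1-motives over $K$ to profinite abelian groups for which localization factors through natural continuous homomorphisms
$$
T\sel(M)\overset{\iota}{\longrightarrow}E(M)\overset{\pi}{\longrightarrow}\prod_{{\rm all}\,v}\bh^0(K_v,M)^\wedge
$$
such that $\iota$ always maps $\Sha^1(TM)=\Sha^2(M^*)^D$ isomorphically onto $\krn\pi$.
\end{theorem}

\begin{proof}
Suppose that $E$ exists. Fix an odd prime $\ell\neq p$ and take $\ell$-parts throughout, so that archimedean primes play no role. Let $F_v$ be the pro-$\ell$ completion of $K_v^\times$, written additively. Choose $n$ such that every $F_v$ has fewer than $n$ generators over $\bz_\ell$. Choose distinct primes $v_1,\dots,v_n$ and $a=(a_1,\dots,a_n)\in(K^\times)^n$ such that $(\ord_{v_i}a_j)$ is the identity matrix. Let $Y$ be the group of $n\times n$ integer matrices of trace zero. For a subgroup $Y'\subset Y$, put $M(Y')=(Y'\ra\gm^n)$, with $y\mapsto ya$. Its local group at $v$ is $F_v^n/(Y'\otimes\bz_\ell)a$.

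First, $a$ defines an element of infinite order of $\Sha^1(T_\ell M(Y))$. Indeed, the span of the $a_j$ in $F_v$ has fewer than $n$ generators. By Nakayama's lemma there is a relation $\sum_jr_ja_j=0$ in $F_v$ with some $r_i=1$. The matrix $x$ with $i$-th row $(r_j)$ and other rows zero has trace $1$ and kills $a$. So
\begin{equation}\label{loc}
a=(1-nx)a\in(Y\otimes\bz_\ell)a\quad\text{in }F_v^n.
\end{equation}
On the other hand, the homomorphism $(t_i)\mapsto\sum_i\ord_{v_i}t_i$ from $(K^\times)^n$ to $\bz$ kills $Ya$ and sends $a$ to $n$. This proves the claim, and so $\iota(a)$ has infinite order in $E(M(Y))$.

Second, $\Sha^1(T_\ell M(Y'))$ is torsion if $Y'$ is zero or generated by one matrix of rank one. In that case $M(Y')$ is a product of copies of $\gm$ and at most one 1-motive $M_t=(\bz\ra\gm)$, where $1\mapsto t$. For $\gm$, apply Lemma \ref{galois} with $\Lambda=\bz_\ell(1)$ and $r=0$. A class in $\Sha^1(T_\ell M_t)$ has zero image in $H^1(K,\bz_\ell)$, by Chebotarev's theorem. So it comes from some $c\in H^1(K,\bz_\ell(1))$ with $c_v\in\bz_\ell t$ for all $v$. By Lemma \ref{galois}, $c\in\bq_\ell t$ rationally, and the class is torsion.

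Now $Y$ is generated by finitely many matrices $y_j$ of rank one. In terms of matrix units, take $E_{ik}$ and $E_{ii}+E_{ik}-E_{ki}-E_{kk}$ for $i\neq k$. By \eqref{loc}, the image of $a$ in $\prod_vF_v^n$ is a sum $\sum_jz_j$ with $z_j\in\prod_v\bz_\ell y_ja$. For $\gm^n$ the map $\pi$ is surjective, by weak approximation and compactness. Lift $z_j$ to $\tilde z_j\in E(\gm^n)$. The element $\iota(a)-\sum_j\tilde z_j$ of $E(\gm^n)$ lies in $\krn\pi$, and so does the image of $\tilde z_j$ in $E(M(\bz y_j))$. By the previous paragraph these elements are torsion. Since $\gm^n\ra M(Y)$ factors through each $M(\bz y_j)$, the element $\iota(a)$ is torsion in $E(M(Y))$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} J.W.S. Cassels, \emph{Arithmetic on curves of genus 1, VII. The dual exact sequence}, J. Reine Angew. Math. 216 (1964).

\bibitem{Ce} K. \v{C}esnavi\v{c}ius, \emph{Poitou-Tate without restrictions on the order}, Math. Res. Lett. 22 (2015).

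\bibitem{DA} M. D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. 198 (2023).

\bibitem{dJ} A.J. de Jong, \emph{Homomorphisms of Barsotti-Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998).

\bibitem{DH} C. Demarche and D. Harari, \emph{Artin-Mazur-Milne duality for fppf cohomology}, Algebra Number Theory 13 (2019).

\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem{GA} C.D. Gonz\'alez-Avil\'es, \emph{Arithmetic duality theorems for 1-motives over function fields}, J. Reine Angew. Math. 632 (2009).

\bibitem{GT1} C.D. Gonz\'alez-Avil\'es and K.-S. Tan, \emph{A generalization of the Cassels-Tate dual exact sequence}, Math. Res. Lett. 14 (2007).

\bibitem{GT2} C.D. Gonz\'alez-Avil\'es and K.-S. Tan, \emph{The generalized Cassels-Tate dual exact sequence for 1-motives}, arXiv:0806.0658; Math. Res. Lett. 16 (2009). Our references are to the arXiv text.

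\bibitem{HS1} D. Harari and T. Szamuely, \emph{Arithmetic duality theorems for 1-motives}, J. Reine Angew. Math. 578 (2005); corrigenda, ibid. 632 (2009).

\bibitem{HS2} D. Harari and T. Szamuely, \emph{Local-global principles for 1-motives}, Duke Math. J. 143 (2008).

\bibitem{HoS} G. Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. 57 (1953).

\bibitem{Jo} P. Jossen, \emph{On the second Tate-Shafarevich group of a 1-motive}, Algebra Number Theory 7 (2013).

\bibitem{JP} P. Jossen and A. Perucca, \emph{A counterexample to the local-global principle of linear dependence for abelian varieties}, C. R. Math. Acad. Sci. Paris 348 (2010).

\bibitem{KT} K. Kato and F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. 153 (2003).

\bibitem{La} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

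\bibitem{Mi} J.S. Milne, \emph{Arithmetic Duality Theorems}, second edition, 2006.

\bibitem{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem{PV} B. Poonen and J.F. Voloch, \emph{The Brauer-Manin obstruction for subvarieties of abelian varieties over function fields}, Ann. of Math. 171 (2010).

\bibitem{Se} J.-P. Serre, \emph{Sur les groupes de congruence des vari\'et\'es ab\'eliennes}, I, II, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964) and 35 (1971).

\bibitem{St} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007).

\end{thebibliography}

\end{document}
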